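# Strings of Arbitrary Shape Winding the 2+1 Dimensional Black Hole: Sharp Radial Bounds and Nonlinear Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study closed classical strings winding the non-extremal 2+1 dimensional black hole in anti de Sitter spacetime, with no symmetry or smallness assumption and with cusps and kinks allowed. We prove that every such string stays for all time between two radii, given in closed form by the spectrum of its conserved monodromy. Among bounds depending continuously on the trace of the monodromy, these are the best possible. The lower bound gives a criterion for angular momentum to prevent collapse into $r=0$. For circular strings it reduces exactly to the condition $J^2>4E^2$ of Larsen and Sánchez. As a consequence, the non-collapsing circular strings remain non-collapsing under all small perturbations, at the fully nonlinear level, and their radial range grows by an arbitrarily small amount. If the black hole does not rotate, every winding string collapses.

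## 1. Introduction and Results

Larsen and Sánchez [1] solved the motion of circular test strings in the black hole of Refs. [2,3],

$$ds^2=(M-r^2)dt^2+\Big(r^2-M+\frac{J^2}{4r^2}\Big)^{-1}dr^2-J\,dt\,d\phi+r^2d\phi^2 .\tag{1.1}$$

We set the anti de Sitter radius to one. They showed that a circular string has a bounded radius and that it collapses into $r=0$ when $J=0$. When $J^2>4E^2$, where $E$ is the string energy, it never collapses and oscillates between the radii

$$r_{01}^2=\frac M2-\frac12\sqrt{M^2-J^2+4E^2},\qquad r_{02}^2=\frac M2+\frac12\sqrt{M^2-J^2+4E^2}.\tag{1.2}$$

These conclusions rest on the circular symmetry. Ref. [1] considered departures from it only to linear order, and only for $J=0$.

Much has since been learned about this system. The circular strings were related to the sinh-Gordon, cosh-Gordon and Liouville equations in Ref. [4]. David and Sadhukhan [5] constructed the conserved monodromy of a general winding string, adapting the Lax pair [6] and the finite-gap description of strings in AdS$_3$ [7]. Further explicit solutions appear in Refs. [8,9]. Segmented strings were introduced in Refs. [10,11], and their spectral curves were computed in Ref. [12]. To our knowledge, none of this work bounds the position of a general string or decides whether the barrier at $J^2>4E^2$ survives the loss of symmetry. Energy conservation alone does not settle the matter, because $\partial_t$ is spacelike throughout the region where the non-collapsing circular strings move.

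In this paper we answer both questions. Assume $M>J\ge0$, let $r_\pm$ be the horizon radii, and put

$$a=\frac{r_+-r_-}{2},\qquad b=\frac{r_++r_-}{2},\qquad \vartheta=\log\frac ba .\tag{1.3}$$

Consider any closed string with winding number $n\neq0$. The trace $\Delta(x)$ of its monodromy is a conserved function of a spectral parameter $x$. It is obtained from the initial data by solving a linear ordinary differential equation. Define the spectrum

$$\Sigma=\{x\in\mathbb R\setminus\{\pm1\}:\ |\Delta(x)|\le2\}\cup\{\pm1\},\qquad L=\int_\Sigma\frac{dx}{|x|}.\tag{1.4}$$

The set $\Sigma$ is compact and does not contain $0$. Let $[-\alpha',-\alpha]$ and $[\beta,\beta']$ be the smallest intervals containing its negative and positive parts. We introduce two non-negative constants of motion:

$$\chi_{\rm in}=\max\Big\{\log\frac{\beta'}{\beta},\log\frac{\alpha'}{\alpha}\Big\}-\frac L2,\qquad
\chi_{\rm out}=\max\Big\{\log\frac{\beta'}{\alpha},\log\frac{\alpha'}{\beta}\Big\}-\frac L2.\tag{1.5}$$

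Our results are the following.

**(A) Radial bounds.** The motion exists for all world-sheet times, and at every point of the world-sheet

$$r_{\min}^2\equiv2ab\,(\cosh\vartheta-\cosh\chi_{\rm in})\ \le\ r^2\ \le\ 2ab\,(\cosh\vartheta+\cosh\chi_{\rm out})\equiv r_{\max}^2 .\tag{1.6}$$

Thus every winding string has a bounded radius. If

$$\chi_{\rm in}<\log\frac{r_++r_-}{r_+-r_-},\tag{1.7}$$

the string never collapses, and its world-sheet has no endpoint in the maximally extended spacetime.

**(B) Static black hole.** For $J=0$, every winding string reaches $r=0$ or comes arbitrarily close to it.

**(C) Nonlinear stability.** For circular strings, (1.6) gives the exact range of $r$, and (1.7) becomes $J^2>4E^2$. Given such a non-collapsing circular string and any $\delta>0$, every string whose initial currents are close enough to its currents in $L^1$ satisfies $r_{01}-\delta\le r\le r_{02}+\delta$ for all time.

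**(D) Optimality.** For every segmented string, each bound in (1.6) is attained by a segmented string with the same $n$ and the same $\Delta$. For a general string, each bound is approached by segmented strings with the same $n$ whose traces converge to $\Delta$. No better bound depending continuously on $\Delta$ therefore exists.

The proof of (A) starts from the observation that the Virasoro constraints make the Lax operator a positive canonical system. The radius can then be read off from two values of a matrix Herglotz function. The tools for such functions are classical: the exponential representation [13], its use in bounding reflectionless operators by their spectra [14,15], and Potapov's factorization [16]. The new steps are the reduction of the string problem to this setting, the two-point inequality (3.7), and the construction of strings saturating it.

Section 2 describes the black hole and the string equations in group variables. Section 3 proves (A) and (B), Section 4 proves (C), and Section 5 proves (D). Section 6 gives two extensions and the limits of the results.

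## 2. Review of the Black Hole and the String Equations

Anti de Sitter space is the universal cover of $SL(2,\mathbb R)$. Its metric is $\langle g^{-1}dg,g^{-1}dg\rangle$, where $\langle X,Y\rangle=\frac12{\rm tr}XY$. Let $\sigma_3={\rm diag}(1,-1)$ and $N=g^{-1}\sigma_3g$. The Killing vectors of (1.1) act by

$$g^{-1}\partial_\phi g=aN-b\sigma_3,\qquad g^{-1}\partial_tg=aN+b\sigma_3 .\tag{2.1}$$

The black hole is the region where $\partial_\phi$ is spacelike, identified under $\exp(2\pi\partial_\phi)$ [3]. One has $M=2(a^2+b^2)$ and $J=2(b^2-a^2)$. The radius is the norm of $\partial_\phi$:

$$r^2=a^2+b^2-2ab\,c=2ab\,(\cosh\vartheta-c),\qquad c=\langle N,\sigma_3\rangle .\tag{2.2}$$

We follow strings in the whole covering space, where $r^2$ may have either sign. Collapse means that $\inf r^2\le0$.

A string of winding number $n$ is a smooth map of the $(\tau,\sigma)$ plane into the covering space, such that $\sigma\to\sigma+2\pi$ acts as $\exp(2\pi n\partial_\phi)$. In particular,

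$$g(\tau,\sigma+2\pi)=h_L\,g(\tau,\sigma)\,h_R^{-1},\qquad h_L=e^{2\pi na\sigma_3},\quad h_R=e^{2\pi nb\sigma_3}.\tag{2.3}$$

Put $\sigma^\pm=\tau\pm\sigma$ and $j_\pm=g^{-1}\partial_\pm g$. In conformal gauge the equations of motion are

$$\partial_-j_+=\tfrac12[j_+,j_-]=-\partial_+j_- .\tag{2.4}$$

Any real traceless matrix can be written as $\epsilon H$, where $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $H$ is real and symmetric. Its squared norm is $-\det H$. We take $H\ge0$ as the future cone; the opposite convention is equivalent under $g\to\sigma_3g\sigma_3$. The constraints say that $j_\pm$ are null and future directed:

$$j_\pm=\epsilon H_\pm,\qquad H_\pm\ge0,\qquad\det H_\pm=0 .\tag{2.5}$$

We allow the currents to be parallel, which describes cusps. We also allow them to vanish, so that kinks can be parametrized smoothly.

Solutions exist for all $\tau$, by the usual estimate along characteristics. Eq. (2.4) transports each current by conjugation, which preserves (2.5). The densities $\rho_\pm={\rm tr}H_\pm\ge0$ control the norms of $j_\pm$ and obey $\partial_-\rho_++\partial_+\rho_-=0$. Integrating over a characteristic triangle bounds $\int\rho_-d\sigma^-$ and $\int\rho_+d\sigma^+$ along its sides by the integral of $\rho_++\rho_-$ over its base. Since $|\partial_\mp\rho_\pm|\le C\rho_+\rho_-$, Gronwall's inequality bounds $j_\pm$ in the triangle. A bounded solution of the semilinear system (2.4) continues smoothly.

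## 3. Strings of Arbitrary Shape

### 3.1 General Formalism

By (2.4), the linear system $\partial_\pm\Psi=\Psi j_\pm/(1\mp x)$ is compatible for all $x\ne\pm1$. Fix a point $(\tau,\sigma)$ and define $T(s;x)$ by

$$\partial_sT=T\,\epsilon H,\qquad H=\frac{H_+}{1-x}-\frac{H_-}{1+x},\qquad T(0;x)=1,\tag{3.1}$$

with $H_\pm$ evaluated at $(\tau,\sigma+s)$. The monodromy [5] and its trace are

$$\Omega(x)=T(2\pi;x)\,h_R,\qquad\Delta(x)={\rm tr}\,\Omega(x).\tag{3.2}$$

By (2.3), $\Psi(\tau,\sigma+2\pi)h_R$ solves the same linear system as $\Psi$. It therefore equals $K(x)\Psi(\tau,\sigma)$ for a constant matrix $K(x)$. Hence $\Omega=\Psi^{-1}K\Psi$, and $\Delta$ does not depend on $(\tau,\sigma)$.

The matrix $\Omega$ is unimodular, real for real $x$, and holomorphic on the Riemann sphere away from $\pm1$. At the two special points,

$$\Omega(0)=g^{-1}h_Lg,\qquad\Omega(\infty)=h_R .\tag{3.3}$$

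Both matrices are hyperbolic, so $\Sigma$ stays away from $0$ and $\infty$. The zeros of $\Delta^2-4$ can accumulate only at $\pm1$.

For ${\rm Im}\,x>0$, the constraints (2.5) give

$${\rm Im}H={\rm Im}\,x\,\Big(\frac{H_+}{|1-x|^2}+\frac{H_-}{|1+x|^2}\Big)\ge0 .$$

Differentiating $T\epsilon T^\dagger$ and using $h_R\epsilon h_R^T=\epsilon$, we obtain

$$i(\Omega\epsilon\Omega^\dagger-\epsilon)=2\int_0^{2\pi}(T\epsilon)\,{\rm Im}H\,(T\epsilon)^\dagger ds\ \ge\ 0 .\tag{3.4}$$

Suppose a row vector $y\ne0$ satisfies $y\Omega=\lambda y$ with $|\lambda|=1$. Then (3.4) forces $yT\epsilon H_\pm=0$ for all $s$. So $yT$ is constant and $yh_R=\lambda y$, which is impossible. Thus

$$\Delta(x)\notin[-2,2]\quad\text{for non-real }x.\tag{3.5}$$

Off $\Sigma$, the eigenvalues of $\Omega$ are therefore $e^{\pm w}$ with ${\rm Re}\,w>0$. Write

$$\Omega=\cosh w+S\sinh w .$$

The involution $S(x)$ equals $+1$ on the expanding eigenvector and $-1$ on the contracting one. It is single valued and holomorphic off $\Sigma$. By (3.3), $S(0)={\rm sgn}(n)N$ and $S(\infty)={\rm sgn}(n)\sigma_3$. The radius (2.2) is thus determined by

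$$c=\langle S(0),S(\infty)\rangle .\tag{3.6}$$

The matrix $G=-S\epsilon$ is symmetric and has determinant $-1$. It has three further properties.

**(i)** $G$ is real at real points outside $\Sigma$, including $\infty$.

**(ii)** ${\rm Im}\,G\ge0$ for ${\rm Im}\,x>0$. Indeed, the inequality in (3.4) also holds for each power $\Omega^k$. The Cayley transforms $C_k=(\Omega^k-1)^{-1}(\Omega^k+1)$ then satisfy

$$i(C_k\epsilon+\epsilon C_k^\dagger)=2(\Omega^k-1)^{-1}\,i(\Omega^k\epsilon\Omega^{k\dagger}-\epsilon)\,(\Omega^{k\dagger}-1)^{-1}\ge0 .$$

As $k\to\infty$, we have $C_k\to S$, and the left side tends to $2\,{\rm Im}\,G$.

**(iii)** Almost everywhere on $\Sigma$, $G(x+i0)$ is $i$ times a positive definite real matrix. Indeed, where $|\Delta|<2$, $\sinh w$ is imaginary. The real symmetric matrix $(\Omega-\Delta/2)\epsilon$ is definite there, because its determinant is $1-\Delta^2/4>0$. Property (ii) fixes the sign.

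### 3.2 The Radial Bounds

By (2.2), the bounds (1.6) are equivalent to

$$-\cosh\chi_{\rm out}\ \le\ \langle S(0),S(\infty)\rangle\ \le\ \cosh\chi_{\rm in}.\tag{3.7}$$

There is nothing to prove if $|c|\le1$. Otherwise write $c=\eta\cosh\chi$, with $\eta=\pm1$ and $\chi>0$. The real symmetric matrix

$$D=\eta\,G(0)-e^\chi G(\infty)$$

has determinant $-(1-2e^\chi\cosh\chi+e^{2\chi})=0$. It is therefore semidefinite.

Replacing $G(x)$ by $-G(-x)$ reflects $\Sigma$ and preserves (i)–(iii). It leaves $c$, $\chi_{\rm in}$ and $\chi_{\rm out}$ unchanged, and it reverses the sign of $D$. We may therefore assume $D\ge0$.

Choose any $x_*>\beta'$. Since $G(x_*)$ is real and indefinite, there is a real vector $e\neq0$ with $e^TG(x_*)e=0$. Put

$$f(x)=e^TG(x)e .$$

If $f$ vanished identically, $\epsilon e$ would be a common eigenvector of $S(0)$ and $S(\infty)$, giving $c=\pm1$. So $f$ is a non-constant Herglotz function: it maps the upper half plane into itself. Such a function increases strictly along each arc of $\mathbb R\cup\{\infty\}$ on which it is real and analytic. Since $f(x_*)=0$, it is positive on $(x_*,\infty]$ and on $(-\infty,-\alpha')$.

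The exponential representation of Herglotz functions [13] now reads

$$f(x)=f(\infty)\exp\int\frac{\zeta(t)\,dt}{t-x},\qquad\zeta(t)=\frac1\pi\arg f(t+i0)\in[0,1].\tag{3.8}$$

The function $\zeta$ vanishes outside $[-\alpha',x_*]$. By (iii), it equals $1/2$ almost everywhere on $\Sigma$. Moreover, $D\ge0$ gives

$$\eta f(0)\ge e^\chi f(\infty)>0 .\tag{3.9}$$

*Case $\eta=+1$.* Here $f>0$ on $[0,\beta)$ and near $0$, so $\zeta=0$ there. Off $\Sigma$, use $\zeta\ge0$ for $t<0$ and $\zeta\le1$ for $\beta<t<x_*$. This gives

$$\chi\le\log\frac{f(0)}{f(\infty)}=\int\zeta\,\frac{dt}t\le\log\frac{x_*}\beta-\frac L2 .\tag{3.10}$$

*Case $\eta=-1$.* Here $f<0$ on $(-\alpha,0]$ and near $0$, so $\zeta=1$ there. Off $\Sigma$, use $\zeta\ge0$ for $t<-\alpha$ and $\zeta\le1$ for $0<t<x_*$. This gives

$$\chi\le\log\frac{|f(0)|}{f(\infty)}={\rm p.v.}\!\int\zeta\,\frac{dt}t\le\log\frac{x_*}\alpha-\frac L2 .\tag{3.11}$$

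Letting $x_*\to\beta'$, we obtain $\chi\le\chi_{\rm in}$ in the first case and $\chi\le\chi_{\rm out}$ in the second. This proves (3.7). The point $(\tau,\sigma)$ was arbitrary and $\Sigma$ is conserved, so (1.6) holds on the whole world-sheet.

### 3.3 Completeness of the Motion and the Static Black Hole

We must still exclude that a non-collapsing string approaches an endpoint in spacetime as $\tau\to\pm\infty$. It suffices to treat the future.

Let $U,V$ be future-increasing null coordinates on the Penrose diagram. Near any of its points with $0<r<\infty$, the metric has the Kruskal form [3]

$$ds^2=-\omega^2dU\,dV+r^2(d\tilde\phi+\mathcal A)^2 .$$

Here $\tilde\phi$ is an angle, while $\omega>0$ and the one-form $\mathcal A$ depend smoothly on $U,V$. Future causal curves near that point therefore satisfy

$$|d\tilde\phi|\le C(dU+dV).\tag{3.12}$$

On the world-sheet, $U$ and $V$ are nondecreasing in both $\sigma^+$ and $\sigma^-$. On the cylinder, every point at time $\tau+\pi$ lies in the causal future of every point at time $\tau$. So if $(U,V)$ converges to a point of the diagram along one causal line with $\tau\to\infty$, it converges to that point uniformly in $\sigma$.

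Now join $(\tau,0)$ and $(\tau,2\pi)$ to $(\tau+\pi,\pi)$ by null lines. By (3.12), the variation of $\tilde\phi$ along both lines tends to zero. But the two variations differ by $2\pi n\neq0$. No such limit point exists, and the proof of (A) is complete.

For (B), let $J=0$. The Kruskal coordinates can be chosen so that

$$ds^2=\frac{-4\,dU\,dV}{(1+UV)^2}+r^2d\phi^2,\qquad r=r_+\frac{1-UV}{1+UV}.$$

The function $Y=2U/(1+UV)$ is then a linear combination of the entries of $g$.

Suppose $r\ge r_0>0$ for all $\tau\ge0$. Together with (1.6), this gives $|UV|\le k$ for some $k<1$. Since $(U,V)$ has no limit point, one coordinate diverges, say $V\to\infty$, uniformly in $\sigma$. Then $U\to0$, and monotonicity implies $U\le0$ throughout.

Eq. (2.4) gives $\partial_+\partial_-g=\langle j_+,j_-\rangle g$, where $\langle j_+,j_-\rangle\le0$. Hence $\partial_+\partial_-Y\ge0$. The average of $Y$ over $\sigma$ is thus a convex, nonpositive function of $\tau$ that tends to zero. Such a function vanishes identically, so $U\equiv0$. On the surface $U=0$, causal curves have $d\phi=0$. This contradicts $n\ne0$ and proves (B).

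## 4. Circular Strings and Their Perturbations

### 4.1 The Spectrum of a Circular String

The circular strings of Ref. [1] have $n=1$ and

$$g(\tau,\sigma)=e^{a\sigma\sigma_3}\,g(\tau,0)\,e^{-b\sigma\sigma_3}.$$

Eq. (3.1) then integrates to $\Omega=e^{2\pi B}$, with

$$B=b\sigma_3+\frac{j_\sigma+x\,j_\tau}{1-x^2},\qquad j_\sigma=aN-b\sigma_3 .$$

The constraints are $\langle j_\tau,j_\sigma\rangle=0$ and $\langle j_\tau,j_\tau\rangle=-r^2$. By (2.1), the energy of Ref. [1] is

$$E=-\langle j_\tau,aN+b\sigma_3\rangle=-2b\langle j_\tau,\sigma_3\rangle .$$

Using also $2b\langle\sigma_3,j_\sigma\rangle=a^2-b^2-r^2$, we find

$$\Delta=2\cosh\big(2\pi\sqrt{\langle B,B\rangle}\big),\qquad\langle B,B\rangle=\frac{a^2-Ex-b^2x^2}{1-x^2}.\tag{4.1}$$

Reversing $E$ only reflects $\Sigma$, so take $E\ge0$. The numerator vanishes at $x_1$ and $-x_2$, where

$$x_1=e^{-\chi_0-\vartheta},\qquad x_2=e^{\chi_0-\vartheta},\qquad 2ab\cosh\chi_0=\tfrac12\sqrt{M^2-J^2+4E^2},\tag{4.2}$$

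and $\chi_0\ge0$. The spectrum consists of $[x_1,1]$ and the closed interval with endpoints $-x_2$ and $-1$. At $x=-1$ the numerator equals $E-J/2$. Thus $x_2<1$ exactly when $J^2>4E^2$.

**(i)** For $J^2>4E^2$, we have $\beta=x_1$, $\alpha=x_2$, $\alpha'=\beta'=1$ and $L=2\vartheta$. Hence $\chi_{\rm in}=\chi_{\rm out}=\chi_0<\vartheta$. Since $2ab\cosh\vartheta=M/2$, Eq. (1.6) gives $r_{\min}=r_{01}$ and $r_{\max}=r_{02}$.

**(ii)** For $J^2\le4E^2$, we have $\beta=x_1$, $\alpha=\beta'=1$, $\alpha'=x_2$ and $L=2\chi_0$. Hence $\chi_{\rm in}=\vartheta$ and $\chi_{\rm out}=\chi_0$, so that $r_{\min}=0$ and $r_{\max}=r_{02}$.

In both cases these are the exact extreme radii found in Ref. [1].

### 4.2 Nonlinear Stability

We first show that $\chi_{\rm in}$ and $\chi_{\rm out}$ depend continuously on $\Delta$. Let $\Delta_k$ and $\Delta$ be traces of strings, with $\Delta_k\to\Delta$ locally uniformly on the sphere minus $\{\pm1\}$.

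Any compact part of $[0,\beta)$ is eventually free of $\Sigma_k$, so $\liminf\beta_k\ge\beta$. If $\beta=1$, convergence follows because $\beta_k\le1$. If $\beta<1$, then $\Delta(\beta)=\pm2$. By Hurwitz's theorem, $\Delta_k\mp2$ has a zero tending to $\beta$, and by (3.5) this zero is real. Thus $\beta_k\to\beta$. The same argument applies to $\alpha$, $\alpha'$ and $\beta'$.

The sets $\Sigma_k$ therefore lie in a fixed compact subset of $\mathbb R\setminus\{0\}$. Their indicator functions converge to that of $\Sigma$, except at $\pm1$ and at the countably many zeros of $\Delta^2-4$. Dominated convergence gives $L_k\to L$, which proves the continuity.

Now let $j^0_\pm$ be the currents of a given string. Consider strings with the same winding number for which

$$\int_0^{2\pi}\big(\|j_+-j_+^0\|+\|j_--j_-^0\|\big)_{\tau=0}\,d\sigma\to0 .\tag{4.3}$$

Gronwall's inequality applied to (3.1) shows that their traces converge locally uniformly. Their bounds (1.6) therefore converge to those of the given string.

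In particular, (1.7) is an open condition on the initial data. Taking the given string to be circular with $J^2>4E^2$ proves (C). The norm (4.3) involves no derivatives of the currents. The perturbations may thus have arbitrarily large curvature, including kinks and cusps.

## 5. Strings Attaining the Bounds

### 5.1 Segmented Strings

Divide the initial circle into finitely many intervals. On each, let one current vanish and let the other be a bump function times a constant future null matrix. The initial curve is then a chain of null geodesic segments, which is the initial datum of a segmented string [10,11]. The monodromy is

$$\Omega(x)=\prod_k\Big(1+\frac{\epsilon H_k}{x_k-x}\Big)\,h_R,\qquad x_k=\pm1,\quad H_k\ge0,\quad\det H_k=0 .\tag{5.1}$$

Conversely, take a product (5.1) with $\Delta(0)=2\cosh2\pi na$. Choose $g_0$ such that $\Omega(0)=g_0^{-1}h_Lg_0$. The curve $g(\sigma)=g_0T(\sigma;0)$, with the corresponding currents, gives initial data obeying (2.3) and (2.5).

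The curve must also close up correctly in the universal cover. We claim that this is a condition on $\Delta$ alone:

$${\rm Im}\,w(0)=0,\tag{5.2}$$

where $w$ is continued through the upper half plane from its real value at $\infty$. The argument applies to any initial data obeying (2.3) and (2.5).

Let $\Gamma_x$ be the path from $1$ to $\Omega(x)$ given by $T(s;x)$ for $0\le s\le2\pi$, followed by $T(2\pi;x)h_R^u$ for $0\le u\le1$. Let $y$ be a row eigenvector with $y\Omega=e^wy$. For ${\rm Im}\,x>0$, Eq. (3.4) gives $iy\epsilon y^\dagger\ge0$. Every matrix on the path obeys the same inequality as $\Omega$, so $z=y\Gamma_x$ satisfies $iz\epsilon z^\dagger\ge0$ along the path. This also holds at $x=0,\infty$, where $y$ can be taken real. Consequently

$$|z_1-iz_2|^2=|z|^2+iz\epsilon z^\dagger>0 .$$

The increment of $\log(z_1-iz_2)$ along $\Gamma_x$ is a logarithm of $e^w$. It is continuous in $x$ and real at $\infty$, so it equals $w(x)$. Thus $|{\rm Im}\,w(0)|$ is the net angle through which the real vector $y$ turns along $\Gamma_0$. This angle vanishes exactly when $\Gamma_0$ is homotopic to the path $g_0^{-1}h_L^ug_0$, which is the closure condition in the cover.

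### 5.2 The Extremal Strings

Fix a segmented string. Its trace $\Delta$ is rational, so $\Sigma$ is a finite union of intervals and points. Let $I$ be one of

$$(\beta,\beta'),\qquad(-\alpha',-\alpha),\qquad(-\alpha,\beta'),\qquad(-\alpha',\beta).$$

Set $\zeta=1/2$ on $\Sigma$, $\zeta=1$ on $I\setminus\Sigma$, and $\zeta=0$ elsewhere. For ${\rm Im}\,x>0$, define

$$F(x)=\exp\int\frac{\zeta(t)\,dt}{t-x},\qquad
\tilde\Omega=\begin{pmatrix}\cosh w&F\sinh w\\F^{-1}\sinh w&\cosh w\end{pmatrix}.\tag{5.3}$$

Then $\det\tilde\Omega=1$, ${\rm tr}\,\tilde\Omega=\Delta$ and $F(\infty)=1$. The quantity (3.6) becomes

$$\tilde c=\tfrac12\big(F(0)+F(0)^{-1}\big).$$

For the four choices of $I$, in order, $\log|F(0)|$ equals

$$\log\frac{\beta'}\beta-\frac L2,\qquad\frac L2-\log\frac{\alpha'}\alpha,\qquad\log\frac{\beta'}\alpha-\frac L2,\qquad\frac L2-\log\frac{\alpha'}\beta .$$

Also, $F(0)$ is positive for the first two choices and negative for the last two. One choice therefore gives $\tilde c=\cosh\chi_{\rm in}$, and another gives $\tilde c=-\cosh\chi_{\rm out}$. It remains to show that $\tilde\Omega$ is, up to conjugation, the monodromy of a string.

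*Rationality.* On the real axis, apart from finitely many points, $F$ and $\sinh w$ are both real or both imaginary. So $\tilde\Omega$ extends to the lower half plane by reflection.

The exceptional points other than $\pm1$ are zeros $x_0$ of $\Delta^2-4$. By (3.5) and the open mapping theorem, each borders an interval where $|\Delta|<2$. Hence $\zeta$ jumps by at most $1/2$ at $x_0$. It follows that $F^{\pm1}=O(|x-x_0|^{-1/2})$, while $\sinh w=O(|x-x_0|^{1/2})$. These singularities are removable. At $\pm1$ the growth is at most a power. Thus $\tilde\Omega$ is real and rational, with poles only at $\pm1$.

*Positivity.* For a row vector $y$, put $z=y\tilde\Omega$ and $v=(z_1,y_2)^T$. Solving for $z_2$ and $y_1$ gives $(z_2,y_1)^T=Rv$, and therefore

$$i(z\epsilon z^\dagger-y\epsilon y^\dagger)=2\,{\rm Im}(v^\dagger Rv),\qquad
R=\begin{pmatrix}F\tanh w&1/\cosh w\\1/\cosh w&-F^{-1}\tanh w\end{pmatrix}.\tag{5.4}$$

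The matrix $R$ is real and rational, is finite at $\infty$, and has only real poles. Its determinant is $-1$.

In the upper half plane, ${\rm Re}\tanh w>0$, while $F$ and $-1/F$ have arguments in $[0,\pi]$. The diagonal entries of $R$ therefore avoid the negative imaginary axis there. This forces their poles to be simple, of the form $k/(x_0-x)$ with $k>0$. Since $\det R=-1$, the off-diagonal poles are simple too, and each residue matrix has zero determinant. Hence

$$R(x)=R(\infty)+\sum_j\frac{R_j}{t_j-x},\qquad t_j\in\mathbb R,\quad R_j\ge0 .$$

So ${\rm Im}R\ge0$, and by (5.4), $i(\tilde\Omega\epsilon\tilde\Omega^\dagger-\epsilon)\ge0$.

*Factorization.* We use the following case of Potapov's theorem [16]. Let $W$ be a rational $2\times2$ matrix function with only real poles and $W(\infty)=1$. Suppose $i(W\epsilon W^\dagger-\epsilon)$ is non-negative in the upper half plane and zero on the real axis. Then $W$ is a finite product of factors $1+\epsilon H_k/(x_k-x)$. Here each $x_k$ is a pole of $W$, and each $H_k\ge0$ has rank one and satisfies $H_k\epsilon H_k=0$.

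Such an $H_k$ is automatically real. Conjugate $\tilde\Omega$ by a constant element of $SL(2,\mathbb R)$ so that $\tilde\Omega(\infty)=h_R$, and apply the theorem to $\tilde\Omega h_R^{-1}$. This puts $\tilde\Omega$ in the form (5.1).

Its trace is the original $\Delta$, so both $\Delta(0)=2\cosh2\pi na$ and (5.2) hold. By Section 5.1, it is the monodromy of a segmented string of winding number $n$. At $\tau=\sigma=0$ this string has $c=\tilde c$. Both bounds in (1.6) are therefore attained.

### 5.3 General Strings

For an arbitrary string, approximate the solution of (3.1) by the ordered product of the factors

$$\Big(1+\frac{2\pi}{m}\frac{j_+(\sigma_k)}{1-x}\Big)\Big(1-\frac{2\pi}{m}\frac{j_-(\sigma_k)}{1+x}\Big),\qquad\sigma_k=\frac{2\pi k}{m},\quad 0\le k<m .$$

This gives matrices $\Omega_m$ of the form (5.1), converging locally uniformly to $\Omega$.

Their traces at $x=0$ need a small correction. Since $\Omega(0)$ is hyperbolic, ${\rm tr}(P\Omega(0))$ takes both signs as $P$ ranges over the future null matrices. One extra factor $1+t_mP/(1-x)$ on the left, with $t_m\ge0$ and $t_m\to0$, therefore restores $\Delta_m(0)=\Delta(0)$ exactly. Now ${\rm Im}\,w_m(0)$ lies in $2\pi\mathbb Z$ and tends to zero, so (5.2) holds for large $m$.

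We have obtained segmented strings of winding number $n$ with $\Delta_m\to\Delta$. By Section 4.2, their bounds converge to those of the original string. By Section 5.2, those bounds are attained. This completes the proof of (D).

## 6. Conclusion

The conclusions of Ref. [1] on boundedness and collapse have counterparts for winding strings of every shape. They are compared in Table I.

**Table I.** Circular and general winding strings.

| Property | Circular strings [1] | Arbitrary strings |
|---|---|---|
| Largest radius | $r_{02}$ | at most $r_{\max}$, Eq. (1.6) |
| No collapse | $J^2>4E^2$ | $\chi_{\rm in}<\vartheta$ suffices |
| Static black hole | collapse | collapse |
| Perturbations of circular strings | linear order, $J=0$ | nonlinear and for all time, $J^2>4E^2$ |

The bounds (1.6) extend in two directions with the same proof.

First, their derivation uses only $H_\pm\ge0$, and not $\det H_\pm=0$. They therefore also hold for strings moving in the product of the black hole with a compact Riemannian manifold, where $j_\pm$ may be timelike.

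Second, one may include a Kalb–Ramond coupling $\kappa$ with $|\kappa|<1$, where $|\kappa|=1$ is the Wess–Zumino–Witten point. The equation of motion becomes $(1+\kappa)\partial_-j_++(1-\kappa)\partial_+j_-=0$, which is still integrable [17]. In (3.1) one takes

$$H=\frac{(1+\kappa)H_+}{1+\kappa-x}-\frac{(1-\kappa)H_-}{1-\kappa+x}.$$

Eqs. (3.3) and (3.4) are unchanged. Hence (1.6) holds with the points $\pm1$ in (1.4) replaced by $\kappa\pm1$. At $|\kappa|=1$ the argument fails, and unbounded winding strings are known to exist [18].

The results have definite limits. The strings are probes in a fixed background, and we have not treated extremal black holes or strings with $n=0$. The stability in (C) concerns the radial range and the absence of collapse, not the detailed shape of the string. Finally, the optimality in (D) concerns the class of strings sharing the same conserved data. We do not claim that every individual string reaches the bounds.

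## References

[1] A.L. Larsen and N. Sánchez, Phys. Rev. D50 (1994) 7493, hep-th/9405026.

[2] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. 69 (1992) 1849.

[3] M. Bañados, M. Henneaux, C. Teitelboim and J. Zanelli, Phys. Rev. D48 (1993) 1506.

[4] A.L. Larsen and N. Sánchez, Phys. Rev. D54 (1996) 2801, hep-th/9603049.

[5] J.R. David and A. Sadhukhan, "Classical integrability in the BTZ black hole", arXiv:1105.0480.

[6] V.E. Zakharov and A.V. Mikhailov, Sov. Phys. JETP 47 (1978) 1017.

[7] V.A. Kazakov and K. Zarembo, JHEP 10 (2004) 060, hep-th/0410105.

[8] J.R. David, C. Kalousios and A. Sadhukhan, "Generating string solutions in BTZ", arXiv:1211.5382.

[9] J.R. David and R. Metya, "Circular strings, magnons, plane waves and local quenches in BTZ", arXiv:2602.12797.

[10] D. Vegh, "The broken string in anti-de Sitter space", arXiv:1508.06637.

[11] N. Callebaut, S.S. Gubser, A. Samberg and C. Toldo, "Segmented strings in AdS$_3$", arXiv:1508.07311.

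[12] D. Vegh, "The spectral curve of segmented strings", arXiv:2108.02674.

[13] N. Aronszajn and W.F. Donoghue, J. Analyse Math. 5 (1956) 321.

[14] W. Craig, Commun. Math. Phys. 126 (1989) 379.

[15] C. Remling, *Spectral Theory of Canonical Systems* (De Gruyter, 2018); "Reflectionless Dirac operators and matrix valued Krein functions", arXiv:2412.01599; M. Forester and C. Remling, "Topological properties of reflectionless canonical systems", arXiv:2409.04862.

[16] V.P. Potapov, Trudy Moskov. Mat. Obshch. 4 (1955) 125; A.V. Efimov and V.P. Potapov, Russian Math. Surveys 28:1 (1973) 69.

[17] A. Cagnazzo and K. Zarembo, JHEP 11 (2012) 133, arXiv:1209.4049.

[18] J. Troost, "Winding strings and AdS$_3$ black holes", hep-th/0206118; S.K. Ashok and J. Troost, "Twisted strings in three-dimensional black holes", arXiv:2112.08784.
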